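\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On S\"odergren's theorem for closed horospheres]
{On S\"odergren's equidistribution theorem for closed horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S\"odergren's theorem on the equidistribution of
small pieces of large closed horospheres in cofinite hyperbolic manifolds,
with all of its error terms. The proof rests on a mean square bound and one
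application of Gronwall's inequality. It requires only one $L^2$-derivative
of the test function, whatever the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a non-compact hyperbolic surface of finite area, the closed horocycles
around a cusp equidistribute as their length $\ell$ tends to infinity; see
Zagier \cite{zag} and Sarnak \cite{sar}. Hejhal \cite{hej} showed that arcs
much shorter than $\ell$ still equidistribute, and Str\"ombergsson
\cite{str1} reached arcs of length $\ell^{1/2+\ve}$. The corresponding
theorem in arbitrary dimension is due to S\"odergren \cite{sod}. The aim of
this paper is to prove it in a simpler way.

Let $\HH^{n+1}=\{(x,y)\mid x\in\R^n,\ y>0\}$ be the hyperbolic upper half
space, with volume element $d\nu=y^{-n-1}dx\,dy$. Let $\Gamma$ be a cofinite
discrete group of orientation preserving isometries such that
$M=\Gamma\backslash\HH^{n+1}$ has a cusp at infinity. The translations in
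$\Gamma$ form a lattice $\Lambda\subset\R^n$, and we fix a matrix $\Omega$
whose columns are a basis of $\Lambda$. Functions on $M$ are regarded as
$\Gamma$-invariant functions on $\HH^{n+1}$, and we write
$m(f)=\nu(M)^{-1}\int_Mf\,d\nu$.

\begin{thm}[S\"odergren]\label{thmA}
Let $\ve>0$ and $f\in C_c(M)$. Then
\begin{align*}
\frac1{\operatorname{vol}(B)}\int_Bf(\Omega u,y)\,du\to m(f)
\qquad\text{as }y\to0,
\end{align*}
uniformly over the boxes $B=\prod_{i=1}^n[\alpha_i,\beta_i]$ whose sides all
have length at least $y^{1/2-\ve}$.
\end{thm}

The exponent $\frac12$ cannot be increased \cite[Rem.\ 7.3]{sod}. To state a
rate of convergence, let $\gamma\in\R^n$ and
$\delta_1,\ldots,\delta_n\in(0,1]$, and put $\dmin=\min_i\delta_i$. For
$\chi\in L^1(\R^n)$ and continuous $f$ on $M$, the \emph{horosphere
integral} is
\begin{align}\label{horo}
I_y(\chi,f):=\frac1{\delta_1\cdots\delta_n}\int_{\R^n}
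\chi\Big(\frac{u_1-\gamma_1}{\delta_1},\ldots,
\frac{u_n-\gamma_n}{\delta_n}\Big)f(\Omega u,y)\,du .
\end{align}
Let $\Delta$ be the Laplace-Beltrami operator on $M$. Denote by $\sigma_1$
the largest $s\in(\frac n2,n)$ for which $s(n-s)$ is an eigenvalue of
$-\Delta$, with $\sigma_1=\frac n2$ if there is none. We also write
$\langle\chi\rangle=\int_{\R^n}\chi(u)\,du$.

\begin{thm}[S\"odergren]\label{thmB}
Let $\ve>0$, $f\in C_c^\infty(M)$ and $\chi\in C_c^\infty(\R^n)$. For
$0<y<1$, $\gamma\in\R^n$ and $\sqrt y\leq\delta_1,\ldots,\delta_n\leq1$,
\begin{align*}
I_y(\chi,f)=\langle\chi\rangle\,m(f)
+O_{\Gamma,\Omega,f,\chi,\ve}\Big(y^{-\ve}\big(y/\dmin^2\big)^{n-\sigma_1}\Big).
\end{align*}
\end{thm}

The strongest forms of these results are \cite[Thms.\ 7.1, 7.2]{sod}. They
are explicit in $f$ and $\chi$, and they have separate error terms for
cuspidal and non-cuspidal small eigenvalues. We prove them as Theorems
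\ref{main} and \ref{box} below, with two improvements. The Sobolev norm of
$f$ has order $1$ in place of $k>\frac{n+1}2+\frac16$, and the terms coming
from small eigenvalues carry no factor $y^{-\ve}$.

The method is as follows. We integrate $f(\cdot,y)$ against a weight whose
frequencies have size at most $X$. At heights $y\asymp1/X$ no cancellation
is needed, and a mean square bound or a pointwise bound is enough. Below that
height the integral obeys a second order differential equation, in which the
horizontal part of $\Delta$ is a perturbation of relative size $(Xy)^2$. This
perturbation is integrable for $dy/y$ and preserves the class of weights, so
Gronwall's inequality disposes of it. A geometric series over dyadic values
of $X$ then finishes the proof. The same argument serves for every part of
the non-zero spectrum.

By comparison, the proof in \cite{sod} estimates the Fourier coefficients of
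each type of eigenfunction separately. It uses the Eisenstein series, the
Maass-Selberg relations, Weyl's law and uniform bounds for Bessel functions,
as well as a ten-page estimate for twisted coefficient sums of non-cuspidal
eigenfunctions \cite[Thm.\ 6.7]{sod}. None of these is needed here. From the
spectral theory of $M$ we take only two basic facts, which \cite{sod} also
uses; they are stated in Section \ref{spec}.

\vspace{5pt}

The use of a differential equation along the geodesic direction goes back to
Ratner \cite{ratner} and Burger \cite{bur}. It was developed for horocycles
by Str\"ombergsson \cite{str2} and Ravotti \cite{rav}. The work closest to
ours is that of Edwards, who extended it to $\mathrm{SL}(2,\C)$ \cite{edw1}
and to semisimple groups \cite{edw2}. The result \cite[Thm.\ 1]{edw2} is far
more general than ours in its setting, but it does not contain Theorem
\ref{main}: its Sobolev orders are unspecified, and the base point enters
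through a fixed power of the invariant height function. Its proof decomposes
into irreducible representations, iterates Burger's formula, and applies
pointwise Sobolev bounds together with estimates for averages of the height
function. Our contribution is to run the equation for the whole class of
band-limited weights at once, starting from the height $1/X$. In the present
setting this removes all of those steps.

Two further ideas are borrowed. We replace eigenfunction expansions by
functions of the operator $\Delta$, as do Lax and Phillips \cite{lp} and, for
horospheres, Lutsko \cite{lut}. The principle that the growth of an
eigenfunction governs the regularity of its boundary values, which lies
behind our treatment of small eigenvalues, is classical; for bounded
eigenfunctions see Grellier and Otal \cite{go}.

\section{Preliminaries}

\subsection{Basic set-up}

Unless otherwise indicated, implied constants depend only on $\Gamma$,
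$\Omega$ and $\ve$. We may assume that $0<\ve<\frac12$. With $\Delta_x$ the
Euclidean Laplacian on $\R^n$, we have
\begin{align}\label{L}
L:=\Delta+\tfrac{n^2}4=y^2\Delta_x+\big(y\partial_y-\tfrac n2\big)^2 .
\end{align}
Put $o=(0,1)\in\HH^{n+1}$ and $\PP=\Omega[0,1]^n$. Moving first vertically
and then horizontally, we see that the hyperbolic distance satisfies
\begin{align}\label{dist}
d\big((x,y),o\big)\leq|\log y|+O(1),\qquad x\in\PP,\ y>0 .
\end{align}

\subsection{Spectral theory}\label{spec}

The operator $-\Delta$ is self-adjoint and non-negative on $L^2(M)$. The
Sobolev space $H^k(M)$ is the domain of $(1-\Delta)^{k/2}$, with the norm
$\|f\|_{H^k}=\|(1-\Delta)^{k/2}f\|_{L^2}$, which is equivalent to the norm
used in \cite{sod}. In particular
$\|f\|_{H^1}^2=\int_M(|f|^2+|\nabla f|^2)\,d\nu$.

Recall that $M$ is the union of a compact set and finitely many cuspidal
regions (see e.g.\ \cite{rat}). When the corresponding cusp is moved to
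infinity, such a region is the quotient of a half space
$\{(x,h)\mid h>h_0\}$ by the stabilizer of the cusp. We need the following
standard facts.

\begin{enumerate}
\item[(F1)] The spectrum of $-\Delta$ in $[0,n^2/4)$ consists of finitely
many eigenvalues of finite multiplicity \cite{lp}. The eigenfunctions with
eigenvalue $0$ are the constants.
\item[(F2)] Let $\phi\in L^2(M)$ satisfy $-\Delta\phi=s(n-s)\phi$ with
$\frac n2<s<n$. Then in each cuspidal region
$\phi=ch^{n-s}+O_\phi(e^{-c'h})$, with constants $c\in\C$ and $c'>0$. If
$c=0$ in every cusp, then $\phi$ is called a \emph{cusp form}.
\end{enumerate}

Fact (F2) comes from separating variables in the cusp: square integrability
leaves only multiples of $h^{n-s}$ in the zeroth Fourier mode, and only
exponentially decaying solutions in the others. Cf.\ \cite{maass}, or
\cite[Ch.\ 3]{iwa} and \cite[Ch.\ 3]{egm} for $n=1$ and $n=2$.

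We fix an orthonormal basis of eigenfunctions $\phi_1,\ldots,\phi_r$ for the
part of the spectrum in $(0,n^2/4)$.

\subsection{Band-limited functions}

Let $\B_X$ be the space of Schwartz functions $g$ on $\R^n$ whose Fourier
transform $\widehat g(\xi)=\int g(x)e^{-2\pi i\langle\xi,x\rangle}dx$
vanishes for $|\xi|>X$. We write $\|\cdot\|_1$ for the norm of $L^1(\R^n)$,
and $\|\chi\|_{n,1}=\sum_{|\ell|\leq n}\|\partial^\ell\chi\|_1$. The next
lemma records the classical inequalities of Bernstein and Jackson.

\begin{lem}\label{band}
\begin{enumerate}
\item[(i)] If $g\in\B_X$, then $\Delta_xg\in\B_X$ and
$\|\Delta_xg\|_1\ll X^2\|g\|_1$.
\item[(ii)] Every $\chi\in C_c^\infty(\R^n)$ is an $L^1$-convergent sum
$\sum_{j\geq0}\chi_j$ with $\chi_j\in\B_{2^j}$ and
$\|\chi_j\|_1\ll2^{-jn}\|\chi\|_{n,1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\rho\in\B_1$ with $\widehat\rho(\xi)=1$ for $|\xi|\leq\frac12$, and let
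$\rho_X(x)=X^n\rho(Xx)$. If $g\in\B_X$, then $g=g*\rho_{2X}$. Hence
$\Delta_xg=g*\Delta_x\rho_{2X}$, which gives (i).

The function $\rho$ has integral $1$, and its moments of positive order
vanish. Taylor's formula with integral remainder therefore gives
$\|\chi-\chi*\rho_X\|_1\ll X^{-n}\|\chi\|_{n,1}$. For (ii), take
$\chi_0=\chi*\rho_1$ and $\chi_j=\chi*\rho_{2^j}-\chi*\rho_{2^{j-1}}$ for
$j\geq1$.
\end{proof}

\section{A Rankin-Selberg type bound}

The usual proof of the mean square bound for Fourier coefficients (cf.\
\cite[Ch.\ 3]{iwa}, \cite[Sec.\ 5]{sod}) unfolds an integral over a
horizontal slab. We apply it directly to the test function.

\begin{lem}\label{RS}
For every continuous $f\in H^1(M)$ and $0<y\leq1$,
\begin{align*}
\int_\PP|f(x,y)|^2\,dx\ll\|f\|_{L^2}\|f\|_{H^1}\leq\|f\|_{H^1}^2 .
\end{align*}
\end{lem}

\begin{proof}
Let $F=|f|^2+|f||\nabla f|$. For almost every $x$ the function
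$h\mapsto f(x,h)$ is absolutely continuous on $[y,2y]$, with
$|h\partial_hf|\leq|\nabla f|$. Comparing $|f(x,y)|^2$ with the mean of
$|f(x,\cdot)|^2$ over this interval, we get
$|f(x,y)|^2\ll\int_y^{2y}F(x,h)\,dh/h$. By \eqref{dist}, the slab
$\PP\times[y,2y]$ lies in a hyperbolic ball $B(o,R)$ with
$R=\log(1/y)+O(1)$. Since $dx\,dh/h=h^n\,d\nu$, it follows that
\begin{align}\label{slab}
\int_\PP|f(x,y)|^2\,dx\ll y^n\int_{B(o,R)}F\,d\nu .
\end{align}

Balls of a small fixed radius around the points of $\Gamma o$ are disjoint,
the stabilizer of $o$ is finite, and a ball of radius $R+1$ has volume
$O(e^{nR})$. Hence, uniformly in $P\in\HH^{n+1}$,
\begin{align*}
\#\{W\in\Gamma\mid WP\in B(o,R)\}
=\#\{W\in\Gamma\mid W^{-1}o\in B(P,R)\}\ll e^{nR}\ll y^{-n}.
\end{align*}
Thus the right hand side of \eqref{slab} is $O(\int_MF\,d\nu)$, and the
Cauchy-Schwarz inequality completes the proof.
\end{proof}

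\section{The horosphere integral}\label{horosec}

Throughout this section, the space $V\subset L^2(M)$ and the exponents $a,b$
are as in one of the following three cases. Here $N>n^2/4$ is arbitrary, and
$\phi\in\{\phi_1,\ldots,\phi_r\}$ has eigenvalue $s(n-s)$ with
$\frac n2<s<n$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|c|c}
 & $V$ & $a$ & $b$\\ \hline
(1) & the spectral subspace of $-\Delta$ for $[n^2/4,N]$
    & $\frac n2-\ve$ & $\frac n2$\\
(2) & $\C\phi$, where $\phi$ is a cusp form & $n-s$ & $0$\\
(3) & $\C\phi$, where $\phi$ is not a cusp form & $n-s$ & $n-s$
\end{tabular}
\end{center}

\noindent
No implied constant will depend on $N$. We give $V$ the $H^1$-norm and set
$\theta:=\frac n2-a$. In each case $L$ is a bounded self-adjoint operator on
$V$, and
\begin{align}\label{ab}
a>0,\qquad\theta>0,\qquad a+b<n,\qquad L\leq\theta^2\ \text{ on }V .
\end{align}
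Since all powers of $\Delta$ are bounded on $V$, elliptic regularity shows
that $V$ embeds continuously in $C^\infty(\HH^{n+1})$. Together with
periodicity in $x$, this justifies the differentiations and integrations by
parts below. The embedding is used only qualitatively.

\subsection{The horosphere integral for band-limited weights}

We begin with the heights at which a trivial estimate suffices.

\begin{lem}\label{start}
Let $X\geq1$, $g\in\B_X$ and $f\in V$. For $(eX)^{-1}\leq y\leq1$,
\begin{align*}
\int_{\R^n}g(x)f(x,y)\,dx\ll X^b\|g\|_1\|f\|_{H^1}.
\end{align*}
\end{lem}

\begin{proof}
In case (1), expand $f(x,y)=\sum_\mu c_\mu e^{2\pi i\langle\mu,x\rangle}$,
where $\mu$ runs through the lattice dual to $\Lambda$. The integral equals
$\sum_{|\mu|\leq X}c_\mu\widehat g(-\mu)$. This sum has $O(X^n)$ terms, and
$|\widehat g|\leq\|g\|_1$. Moreover $\sum|c_\mu|^2\ll\|f\|_{H^1}^2$, by
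Parseval's formula and Lemma \ref{RS}. Now apply the Cauchy-Schwarz
inequality.

In case (2), $\phi$ is bounded by (F2).

In case (3), note that a point of height $h$ in a cuspidal region has distance
at least $\log h-O(1)$ from the image of $o$ in $M$. If $(x,y)$ projects to
such a point, then $h\ll1/y$ by \eqref{dist} and periodicity. Hence (F2)
gives $\phi(x,y)\ll y^{s-n}\ll X^{n-s}$ for all $x$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{key}
Let $X\geq1$, $g\in\B_X$ and $f\in V$. For $0<y\leq1$,
\begin{align*}
\int_{\R^n}g(x)f(x,y)\,dx\ll X^b(Xy)^a\|g\|_1\|f\|_{H^1}.
\end{align*}
\end{prop}

\begin{proof}
For $y\geq1/X$ this follows from Lemma \ref{start}. Otherwise write
$y=e^{-t}/X$. For $t\geq0$ we define
\begin{align*}
J_t(g,f):=e^{nt/2}\int_{\R^n}g(x)f\big(x,e^{-t}/X\big)\,dx,
\qquad Q(t):=e^{-\theta t}\sup_{g,f}|J_t(g,f)|,
\end{align*}
the supremum being over all $g\in\B_X$ and $f\in V$ with $\|g\|_1\leq1$ and
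$\|f\|_{H^1}\leq1$. The function $Q$ is locally bounded, and it is measurable
since it is a supremum of continuous functions. As
$e^{(\theta-n/2)t}=(Xy)^a$, our task is to show that $Q(t)\ll X^b$. For
$0\leq t\leq1$ this holds by Lemma \ref{start}.

Since $y\partial_y=-\partial_t$, formula \eqref{L} and integration by parts
in $x$ give
\begin{align}\label{ode}
J_t''(g,f)=J_t(g,Lf)-e^{-2t}J_t(\widetilde g,f),
\qquad\widetilde g:=X^{-2}\Delta_xg,
\end{align}
where primes on $J_t$ denote derivatives in $t$ with both arguments fixed.
Consider the operators
\begin{align*}
S(t):=\frac{\sinh(t\sqrt L)}{\sqrt L}
=\sum_{j\geq0}\frac{t^{2j+1}L^j}{(2j+1)!}
\end{align*}
on $V$. They satisfy $S''=LS$, $S(0)=0$ and $S'(0)=\mathrm{Id}$. For
$t\geq0$ and every real $\lambda\leq\theta^2$ we have
$|\cosh(t\sqrt\lambda)|\leq e^{\theta t}$. Hence, by the spectral theorem and
an integration,
\begin{align}\label{Sbound}
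\|S'(t)\|\leq e^{\theta t},\qquad\|S(t)\|\leq\theta^{-1}e^{\theta t}.
\end{align}

Fix a smooth function $\psi$ on $\R$ that equals $0$ on $(-\infty,0]$ and $1$
on $[1,\infty)$. Let $T\geq1$, let $g$ and $f$ be as in the supremum, and put
$w(t):=\psi(t)S(T-t)f$. The Wronskian
\begin{align*}
J_t'\big(g,w(t)\big)-J_t\big(g,w'(t)\big)
\end{align*}
vanishes at $t=0$. At $t=T$ it equals $J_T(g,f)$, because $w(T)=0$ and
$w'(T)=-f$. Its derivative is $J_t''(g,w)-J_t(g,w'')$, so \eqref{ode} yields
\begin{align}\label{duhamel}
J_T(g,f)=\int_0^T\Big(J_t\big(g,Lw-w''\big)
-e^{-2t}J_t\big(\widetilde g,w\big)\Big)\,dt .
\end{align}
Here $Lw-w''=2\psi'(t)S'(T-t)f-\psi''(t)S(T-t)f$ vanishes for $t\geq1$. By
\eqref{Sbound} we therefore have, for $0\leq t\leq T$,
\begin{align*}
\|Lw-w''\|_{H^1}\ll e^{-2t}e^{\theta(T-t)},
\qquad\|w\|_{H^1}\ll e^{\theta(T-t)}.
\end{align*}
Furthermore $\widetilde g\in\B_X$ and $\|\widetilde g\|_1\ll1$, by Lemma
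\ref{band}(i). Thus the integrand in \eqref{duhamel} is
$O(e^{\theta T}e^{-2t}Q(t))$. Taking the supremum over $g$ and $f$, and
including the range $T\leq1$, we obtain a constant $C=C(\Gamma,\Omega,\ve)$
such that
\begin{align*}
Q(T)\leq CX^b+C\int_0^Te^{-2t}Q(t)\,dt\qquad\text{for all }T\geq0 .
\end{align*}
Gronwall's inequality gives $Q(T)\leq Ce^{C/2}X^b$.
\end{proof}

\subsection{The horosphere integral for smooth weights}

\begin{prop}\label{smooth}
Let $\chi\in C_c^\infty(\R^n)$ and $f\in V$. For $0<y\leq1$, $\gamma\in\R^n$
and $\delta_1,\ldots,\delta_n\in(0,1]$,
\begin{align*}
I_y(\chi,f)\ll\|\chi\|_{n,1}\|f\|_{H^1}\,y^a\,\dmin^{-a-b}.
\end{align*}
\end{prop}

\begin{proof}
Write $\chi=\sum_j\chi_j$ as in Lemma \ref{band}(ii). Since $f(\cdot,y)$ is
bounded, we have $I_y(\chi,f)=\sum_jI_y(\chi_j,f)$. Let
$A=\Omega\operatorname{diag}(\delta_1,\ldots,\delta_n)$. The substitution
$x=\Omega u$ in \eqref{horo} gives
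\begin{align*}
I_y(\chi_j,f)=\int_{\R^n}g_j(x)f(x,y)\,dx,\qquad
g_j(x):=|\det A|^{-1}\chi_j\big(A^{-1}(x-\Omega\gamma)\big).
\end{align*}
Here $\|g_j\|_1=\|\chi_j\|_1$ and
$|\widehat{g_j}(\xi)|=|\widehat{\chi_j}(A^{\mathsf T}\xi)|$, so that
$g_j\in\B_X$ with $X=(1+\|\Omega^{-1}\|)2^j/\dmin$. By Proposition \ref{key},
\begin{align*}
I_y(\chi,f)\ll\|\chi\|_{n,1}\|f\|_{H^1}\,y^a
\sum_{j\geq0}2^{-jn}\big(2^j/\dmin\big)^{a+b}.
\end{align*}
The series converges, since $a+b<n$ by \eqref{ab}.
\end{proof}

\section{The main theorems}

Let $s_1$ be the largest $s\in(\frac n2,n)$ such that $s(n-s)$ is the
eigenvalue of a cusp form. Define $\hat s_1$ in the same way for
non-cuspidal $L^2$-eigenfunctions. We put
\begin{align*}
\E:=\|f\|_{H^1}\,y^{-\ve}\Big(\frac y{\dmin^2}\Big)^{n/2}
+\|f\|_{L^2}\Big(\frac y{\dmin}\Big)^{n-s_1}
+\|f\|_{L^2}\Big(\frac y{\dmin^2}\Big)^{n-\hat s_1},
\end{align*}
leaving out the second or third term when $s_1$ or $\hat s_1$, respectively,
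does not exist.

\begin{thm}\label{main}
Let $\ve>0$, let $\chi\in C_c^\infty(\R^n)$, and let $f\in H^1(M)$ be
continuous. For $0<y<1$, $\gamma\in\R^n$ and
$\sqrt y\leq\delta_1,\ldots,\delta_n\leq1$,
\begin{align*}
I_y(\chi,f)=\langle\chi\rangle\,m(f)
+O_{\Gamma,\Omega,\ve}\big(\|\chi\|_{n,1}\,\E\big).
\end{align*}
\end{thm}

If $k>\frac{n+1}2$, then every $f\in H^k(M)$ is continuous and satisfies
$\|f\|_{H^1}\leq\|f\|_{H^k}$. Hence Theorem \ref{main} contains
\cite[Thm.\ 7.1]{sod}. It also contains Theorem \ref{thmB}, since
$y/\dmin\leq y/\dmin^2\leq1$ and each of $\frac n2$, $s_1$, $\hat s_1$ is at
most $\sigma_1$.

\begin{proof}
By (F1) we can write
\begin{align*}
f=m(f)+\sum_{i=1}^r\langle f,\phi_i\rangle\phi_i+f_*,
\end{align*}
where $f_*$ is the spectral projection of $f$ to $[n^2/4,\infty)$. Note that
$f_*$ is continuous. The constant contributes $\langle\chi\rangle\,m(f)$ to
$I_y(\chi,f)$. As $|\langle f,\phi_i\rangle|\leq\|f\|_{L^2}$ and
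$y/\dmin\leq y/\dmin^2\leq1$, cases (2) and (3) of Proposition \ref{smooth}
show that the finite sum is accounted for by the last two terms of $\E$.

Let $f_N$ be the spectral projection of $f$ to $[n^2/4,N]$. Case (1) of
Proposition \ref{smooth} gives, uniformly in $N$,
\begin{align*}
I_y(\chi,f_N)\ll\|\chi\|_{n,1}\|f\|_{H^1}\,y^{n/2-\ve}\dmin^{-n}.
\end{align*}
As $N\to\infty$ we have $f_N\to f_*$ in $H^1(M)$. By Lemma \ref{RS} and
periodicity, $f_N(\cdot,y)\to f_*(\cdot,y)$ in $L^2$ on every bounded subset
of $\R^n$. Hence $I_y(\chi,f_N)\to I_y(\chi,f_*)$, and the same bound holds
for $f_*$.
\end{proof}

Let $\one$ be the characteristic function of $[-\frac12,\frac12]^n$. Then
$I_y(\one,f)$ is the mean of $f(\Omega u,y)$ over the box with centre
$\gamma$ and side lengths $\delta_1,\ldots,\delta_n$. The next theorem
contains \cite[Thm.\ 7.2]{sod}, and we deduce it by the same smoothing
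argument as is used there.

\begin{thm}\label{box}
Let $\ve>0$, and let $f\in H^1(M)$ be bounded and continuous. For $0<y<1$,
$\gamma\in\R^n$ and $\sqrt y\leq\delta_1,\ldots,\delta_n\leq1$,
\begin{align*}
I_y(\one,f)=m(f)
+O_{\Gamma,\Omega,\ve}\big(\|f\|_{L^\infty}^{1-1/n}\,\E^{1/n}\big).
\end{align*}
\end{thm}

\begin{proof}
If $\E\geq\|f\|_{L^\infty}$, the claim is trivial. Otherwise put
$\eta=(\E/\|f\|_{L^\infty})^{1/n}\in(0,1)$, and let $\chi$ be the convolution
of $\one$ with a standard mollifier of radius $\eta$. Then
$\langle\chi\rangle=1$. Both $\chi-\one$ and the derivatives of $\chi$ of
positive order are supported within distance $\eta$ of the boundary of the
cube, and $\partial^\ell\chi\ll\eta^{-|\ell|}$ for $|\ell|\leq n$. Thus
$\|\chi-\one\|_1\ll\eta$ and $\|\chi\|_{n,1}\ll\eta^{1-n}$. By Theorem
\ref{main},
\begin{equation*}
I_y(\one,f)-m(f)\ll\eta\|f\|_{L^\infty}+\eta^{1-n}\E
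=2\|f\|_{L^\infty}^{1-1/n}\E^{1/n}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By uniform approximation we may assume that $f\in C_c^\infty(M)$. We may also
assume that $\ve<\frac12$ and $y^{1/2-\ve}\leq\frac12$. Cutting each side of
$B$ that is longer than $1$ into pieces with lengths in $[\frac12,1]$, we
reduce to the case where all side lengths lie in $[y^{1/2-\ve},1]$. Then
$y/\dmin^2\leq y^{2\ve}$. Now apply Theorem \ref{box} with $\ve/2$ in place
of $\ve$. We have $\E\ll_fy^{n\ve-\ve/2}+y^{2\ve(n-\sigma_1)}$, which tends
to $0$ with $y$.
\end{proof}

\begin{remark}
The norm $\|f\|_{H^1}$ in $\E$ can be replaced by $\|f\|_{H^k}$ for any
$k\in(\frac12,1)$, the implied constants then depending also on $k$. Indeed,
let $f\in V$, and let $f^{(j)}$ be its spectral projection to
$4^j\leq1-\Delta<4^{j+1}$. The first inequality of Lemma \ref{RS} gives
\begin{align*}
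\|f(\cdot,y)\|_{L^2(\PP)}\ll\sum_{j\geq0}2^{j/2}\|f^{(j)}\|_{L^2}
\ll_k\|f\|_{H^k}.
\end{align*}
With this bound, Section \ref{horosec} goes through unchanged when $V$ is
given the $H^k$-norm.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bur} M. Burger, \emph{Horocycle flow on geometrically finite
surfaces}, Duke Math. J. \textbf{61} (1990), 779--803.

\bibitem{edw1} S. C. Edwards, \emph{On the rate of equidistribution of
expanding horospheres in finite-volume quotients of $\mathrm{SL}(2,\C)$},
J. Mod. Dyn. \textbf{11} (2017); arXiv:1512.02373.

\bibitem{edw2} S. C. Edwards, \emph{On the rate of equidistribution of
expanding translates of horospheres in $\Gamma\backslash G$}, Comment. Math.
Helv. \textbf{96} (2021). Numbering as in arXiv:1701.04977.

\bibitem{egm} J. Elstrodt, F. Grunewald and J. Mennicke, \emph{Groups acting
on hyperbolic space}, Springer, 1998.

\bibitem{go} S. Grellier and J.-P. Otal, \emph{Bounded eigenfunctions in the
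real hyperbolic space}, Int. Math. Res. Not. (2005), no. 62, 3867--3897.

\bibitem{hej} D. A. Hejhal, \emph{On the uniform equidistribution of long
closed horocycles}, Asian J. Math. \textbf{4} (2000), 839--853.

\bibitem{iwa} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd
ed., Amer. Math. Soc., 2002.

\bibitem{lp} P. D. Lax and R. S. Phillips, \emph{The asymptotic distribution
of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal.
\textbf{46} (1982), 280--350.

\bibitem{lut} C. Lutsko, \emph{An abstract spectral approach to horospherical
equidistribution}, arXiv:2211.01900.

\bibitem{maass} H. Maass, \emph{Automorphe Funktionen von mehreren
Ver\"anderlichen und Dirichletsche Reihen}, Abh. Math. Sem. Univ. Hamburg
\textbf{16} (1949), 72--100.

\bibitem{rat} J. G. Ratcliffe, \emph{Foundations of hyperbolic manifolds},
2nd ed., Springer, 2006.

\bibitem{ratner} M. Ratner, \emph{The rate of mixing for geodesic and
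horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.

\bibitem{rav} D. Ravotti, \emph{Asymptotics and limit theorems for horocycle
ergodic integrals \`a la Ratner} (with an appendix by E. Corso), J. \'Ec.
polytech. Math. \textbf{10} (2023), 305--334.

\bibitem{sar} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the
horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34}
(1981), 719--739.

\bibitem{sod} A. S\"odergren, \emph{On the uniform equidistribution of closed
horospheres in hyperbolic manifolds}, Proc. Lond. Math. Soc. \textbf{105}
(2012), 225--280. Numbering as in arXiv:1103.3444.

\bibitem{str1} A. Str\"ombergsson, \emph{On the uniform equidistribution of
long closed horocycles}, Duke Math. J. \textbf{123} (2004), 507--547.

\bibitem{str2} A. Str\"ombergsson, \emph{On the deviation of ergodic averages
for horocycle flows}, J. Mod. Dyn. \textbf{7} (2013), 291--328.

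\bibitem{zag} D. Zagier, \emph{Eisenstein series and the Riemann zeta
function}, in: Automorphic forms, representation theory and arithmetic
(Bombay, 1979), Tata Inst. Fund. Res., 1981, 275--301.

\end{thebibliography}

\end{document}
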